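\documentclass[10pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\muLN}{\mu_{L,N}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A short proof of zero-range condensation at criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In a zero-range process with decreasing jump rates, a subextensive excess over the critical mass is enough to create a condensate. Armend\'ariz, Grosskinsky and Loulakis found the scale on which this happens, and the limit laws of the maximum occupation number below, at and above that scale. Their proof rests on local limit theorems of Doney for power laws and of A.\,V.~Nagaev for stretched exponentials. We give a short proof from first principles that treats both tails together. Merging two sites shows that at most one site is large, and doubling its occupation number shows that it cannot be of intermediate size. Both comparisons hold for every total mass. What remains is one Fourier integral and one Gaussian sum.
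\end{abstract}

\section{Introduction}

In the zero-range process of Spitzer \cite{spitzer}, a site holding $n$ particles emits one of them at a rate $g(n)$. With $N$ particles on $L$ sites, the stationary state is the law of $L$ independent variables conditioned to have sum $N$ \cite{andjel,spitzer}. Evans \cite{evans} observed that rates which behave like $1+b/n^\lambda$, with $0<\lambda\le1$, can produce a finite critical density $\rho_c$, above which the surplus of particles gathers on one site. Rigorous accounts of this condensation at supercritical densities were given in \cite{al,gss,jmp}.

\medskip\noindent
Armend\'ariz, Grosskinsky and Loulakis \cite{agl} determined how the condensate first appears. With $\sigma^2$ the critical single-site variance, it forms when the excess mass $N-\rho_cL$ reaches
\begin{equation}\label{scale}
\Delta_L=\begin{cases}\sigma\sqrt{(b-3)L\log L}&\text{if }\lambda=1,\ b>3,\\
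c_\lambda(\sigma^2L)^{\frac1{1+\lambda}}&\text{if }\lambda\in(0,1),\ b>0,\end{cases}
\end{equation}
where $c_\lambda=(1+\lambda)(2\lambda)^{-\frac\lambda{1+\lambda}}\big(\frac b{1-\lambda}\big)^{\frac1{1+\lambda}}$. At this scale the share of the excess held by the maximum jumps from $0$ to $2\lambda/(1+\lambda)$, and its fluctuations turn from extreme value type to Gaussian. The hardest estimates in \cite{agl} are imported. For $\lambda=1$ they come from a theorem of Doney \cite{doney}. For $\lambda<1$ they come from five theorems of Nagaev \cite{nagaev}, one for each of five ranges of $N$, and the Gaussian limit is extracted from the proof of one of Nagaev's lemmas. Both cases also use the equivalence of ensembles from \cite{al}.

\medskip\noindent
Other approaches cover parts of the problem. Denisov, Dieker and Shneer \cite{dds} treat general subexponential tails in the range where one summand takes the whole excess. Berger, Birkner and Yuan \cite{bby} generalize Doney's theorem by truncation and tilting, and apply it to the zero-range process. Their tails are of intermediate regular variation, which excludes $\lambda<1$. Ercolani, Jansen and Ueltschi \cite{eju} recover and extend Nagaev's theorems by Lindel\"of integrals and bivariate saddle points. They need weights with an analytic continuation, and their hypotheses exclude power laws. Brosset, Klein, Lagnoux and Petit \cite{bklp} give simple proofs for stretched exponential tails on the logarithmic scale, which is too coarse for the fluctuations and for the critical window.

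\medskip\noindent
In this paper we prove the onset theorem of \cite{agl}, that is, Theorems 2.1 and 2.3 there, by a single argument for all $\lambda\in(0,1]$. No local limit theorem or large deviation estimate is quoted. The statements are in Section 2.2. Section 2.3 explains where the simplification comes from and which ideas are borrowed, and Section 3 contains the proofs.

\section{Definitions and results}

\subsection{The zero-range process and condensation}

We write $f\simeq g$ if $f/g\to1$, and $f\ll g$ if $f/g\to0$. Let the rates $g(n)$ be positive for $n\ge1$, and let emitted particles move according to an irreducible doubly stochastic matrix on $\{1,\dots,L\}$. The stationary measure $\muLN$ gives a configuration $\eta$ with $N$ particles a probability proportional to $\prod_iw(\eta_i)$, where $w(n)=\prod_{j=1}^n1/g(j)$. As in \cite{agl}, we assume that the normalized weights $p_n=w(n)/\sum_jw(j)>0$ satisfy
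\begin{equation}\label{tail}
p_n\simeq Ae^{-\psi(n)},\qquad
\psi(n)=\begin{cases}b\log n&\text{if }\lambda=1,\ b>3,\\[2pt]
\frac b{1-\lambda}\,n^{1-\lambda}&\text{if }\lambda\in(0,1),\ b>0,\end{cases}
\end{equation}
for some $A>0$. In both cases $\psi'(n)=bn^{-\lambda}$.

Under $\P$, let $\eta_1,\eta_2,\dots$ be independent with law $(p_n)$, mean $\rho_c$ and variance $\sigma^2$. Put $S_L=\sum_{i\le L}\eta_i$ and $M_L=\max_{i\le L}\eta_i$, so that $\muLN=\P[\,\cdot\mid S_L=N]$. Throughout, $N=N(L)\ge\rho_cL$ and
\[
k=N-\rho_cL,\qquad v=\sigma^2L.
\]
With $\kappa_j$ the cumulants of $\eta_1$, we define the polynomial
\begin{equation}\label{Lambda}
\Lambda(s)=\sum_{j=2}^{d+1}\frac{\kappa_j}{j!}\,s^j,\qquad d=\lfloor1/\lambda\rfloor.
\end{equation}
For $\lambda>1/2$ this is just $\sigma^2s^2/2$.

\subsection{Main results}

Limits are taken as $L\to\infty$. The arrow $\Rightarrow$ denotes convergence in distribution under $\muLN$, and $Be(p)$ is a Bernoulli variable with mean $p$. Both theorems are due to Armend\'ariz, Grosskinsky and Loulakis \cite{agl}.

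\begin{theorem}\label{thP}{\bf (Power law case)}

\noindent Let $\lambda=1$ and $b>3$, and write
\begin{equation}\label{windowP}
k=\Delta_L\Big(1+\frac b{2(b-3)}\frac{\log\log L}{\log L}+\frac{\gamma_L}{\log L}\Big).
\end{equation}
a) If $\gamma_L\to-\infty$, then for every $x>0$
\[
\lim\muLN\big[M_L\le xL^{\frac1{b-1}}\big]=\lim\P\big[M_L\le xL^{\frac1{b-1}}\big]=\exp\Big\{-\frac{Ax^{1-b}}{b-1}\Big\}.
\]
Hence $M_L/k\Rightarrow0$ if also $k\gg L^{\frac1{b-1}}$.

\smallskip\noindent
b) If $\gamma_L\to+\infty$, then $(M_L-k)/\sqrt v\Rightarrow\Ncal(0,1)$, and hence $M_L/k\Rightarrow1$.

\smallskip\noindent
c) If $\gamma_L\to\gamma\in\R$, then
\[
\frac{M_L}k\Rightarrow Be\Big(\frac1{1+\ell_\gamma}\Big),\qquad
\ell_\gamma=\frac{\sigma^{b-1}(b-3)^{b/2}}{\sqrt{2\pi}\,A}\,e^{-(b-3)\gamma}.
\]
\end{theorem}

\noindent
For $\lambda<1$ the condensate takes only part of the excess. Given $t\in[c_\lambda,\infty]$, let $a(t)$ be the solution of
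\begin{equation}\label{at}
(1-a)a^\lambda=b\,t^{-1-\lambda},\qquad\tfrac{2\lambda}{1+\lambda}\le a\le1.
\end{equation}
The left side decreases on this interval from $bc_\lambda^{-1-\lambda}$ to $0$. So $a(t)$ increases continuously from $a(c_\lambda)=2\lambda/(1+\lambda)$ to $a(\infty)=1$. To define its finite size version, let $T(x)=x/\sigma^2+\cdots$ be the Taylor polynomial of degree $d$ at $0$ of the local inverse of $\Lambda'$. Set $a_L=1-\alpha_L$, where $\alpha_L$ is the smallest positive root of
\begin{equation}\label{aL}
T(\alpha k/L)=b\big((1-\alpha)k\big)^{-\lambda}.
\end{equation}
This is Nagaev's equation, which defines $a_L$ in \cite{agl}. Indeed, by the definition of the Cram\'er series, $T(x)=\sigma^{-2}x(1-R_\lambda(x))$ in the notation of the appendix of that paper.

\begin{theorem}\label{thS}{\bf (Stretched exponential case)}

\noindent Let $\lambda\in(0,1)$, and write $k=t_Lv^{\frac1{1+\lambda}}$.

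\smallskip\noindent
a) If $\limsup t_L<c_\lambda$, there are $y_L\simeq\big(\frac{1-\lambda}b\log L\big)^{\frac1{1-\lambda}}$ and $b_L=y_L^\lambda/b$ such that for every $x\in\R$
\[
\lim\muLN[M_L\le y_L+xb_L]=\lim\P[M_L\le y_L+xb_L]=e^{-e^{-x}}.
\]
Hence $M_L/k\Rightarrow0$ if also $k\gg(\log L)^{\frac1{1-\lambda}}$.

\smallskip\noindent
b) If $t_L\to t\in(c_\lambda,\infty]$, then $a_L$ exists for large $L$, $a_L\to a(t)$, and
\[
\frac{M_L-a_Lk}{\sqrt v}\Rightarrow\Ncal(0,1/D),\qquad D=1-\frac{\lambda(1-a(t))}{a(t)}.
\]
Hence $M_L/k\Rightarrow a(t)$. If $k\gg L^{\frac1{2\lambda}}$, then $a_L$ may be replaced by $1$.

\smallskip\noindent
c) If $\lambda>1/2$ and
\begin{equation}\label{windowS}
k=\Delta_L-\frac{1+\lambda}{2\lambda c_\lambda}\,v^{\frac\lambda{1+\lambda}}\big(\tfrac32\log L+\gamma_L\big),\qquad\gamma_L\to\gamma\in\R,
\end{equation}
then
\[
\frac{M_L}k\Rightarrow\frac{2\lambda}{1+\lambda}\,Be\Big(\frac1{1+\ell_\gamma}\Big),\qquad
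\ell_\gamma=\frac{\sqrt{1+\lambda}}{2A\sigma\sqrt\pi}\,e^{\gamma}.
\]
\end{theorem}

\subsection{Discussion of the main results}

We put no upper bound on $k$, so supercritical densities, and with them Corollary 2.6 of \cite{agl}, are included. The constants $\ell_\gamma$ agree with those computed in \cite{agl}. In Theorem \ref{thS}\,c) a larger $\gamma$ means less mass, so the probability of a condensate tends to $0$ as $\gamma\to+\infty$ and to $1$ as $\gamma\to-\infty$. These two limits are interchanged in the statement in the arXiv version of \cite{agl}. That paper also has complementary results on $N<\rho_cL$ and on the bulk profile, which we do not revisit.

\medskip\noindent
The picture behind the theorems goes back to Nagaev. A condensate of size $m$ costs $\psi(m)$, and leaving the mass $k-m$ in the bulk costs about $(k-m)^2/2v$. The total cost is not convex in $m$, and its shape changes with $k$; see \cite[Section 2.1]{eju} for a detailed study. Three observations spare us the resulting division into ranges of $k$.

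First, a configuration with two large sites is much less likely than the one in which they are merged (Lemma \ref{merge}). Second, a large site of intermediate size $m$ loses either against size $2m$ or against having no large site (Lemma \ref{gap}). These comparisons need no estimate of $\P[S_L=N]$, and they are uniform in $k$. They remove the whole region where the concavity of $\psi$ can outweigh the convexity of the bulk cost, and leave at most one Gaussian peak. Third, our expression for the odds of condensation is monotone in $k$. The two phases therefore have to be compared only for $k=O(\Delta_L)$, and for power laws only inside the critical window.

\medskip\noindent
Several ingredients are not new. The conclusion of Lemma \ref{merge} is essentially Lemma 2.5 of \cite{dds}, where the idea is credited to Rozovskii. It is proved there in greater generality, by an inductive bound on the contribution of each number of large summands. The merging map is a shortcut available because $p_0>0$. Lemma \ref{local} is Cram\'er's method in the local form of Richter \cite{richter}, applied to truncated variables as in \cite{agl,bby}. Lowering the truncation level to obtain the extreme value laws is the idea of \cite[Lemma 3.1]{agl}. Truncated cumulant expansions and the Gaussian approximation around the optimal condensate size appear in \cite{eju,nagaev}. The absence of droplets of intermediate size is a central theme of the work of Biskup, Chayes and Koteck\'y \cite{bck} on liquid/vapour systems. We do not know an earlier source for the doubling argument by which we prove it.

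\section{Proofs}

We always take $L$ large, and $c,C$ denote positive constants independent of $L$. Section 3.1 treats all $\lambda\in(0,1]$ together and ends with Proposition \ref{phases}. Sections 3.2 and 3.3 check its hypotheses.

\subsection{Preliminaries}

Fix $q\in(1+1/\lambda,\,d+2)$ with $\E[\eta_1^q]<\infty$. For $\lambda=1$ this is possible because $b>3$. Call a site \emph{large} if it holds more than $h$ particles, where
\begin{equation}\label{h}
h=L^\epsilon,\qquad\frac1q<\epsilon<\frac\lambda{1+\lambda}.
\end{equation}
Thus $h\ll\sqrt L$, $\Delta_L\ll L/h$ and $L\,\P[\eta_1>h]\le CLh^{-q}\to0$. We also have
\begin{equation}\label{small}
L\sum_{n>h}e^{-c\psi(n)}\to0\qquad\text{for $c=1$ if $\lambda=1$, and for every $c>0$ if $\lambda<1$.}
\end{equation}
The gain from merging two sites of size $n$ is $\chi(n)=2\psi(n)-\psi(2n)$. Explicitly,
\begin{equation}\label{chi}
\chi(n)=\begin{cases}\psi(n)-b\log2&\text{if }\lambda=1,\\
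(2-2^{1-\lambda})\psi(n)\ge\lambda\psi(n)&\text{if }\lambda<1.\end{cases}
\end{equation}

\begin{lemma}[Merging]\label{merge}
Uniformly in $N$, the $\muLN$-probability of two or more large sites tends to $0$.
\end{lemma}

\begin{proof}
For $m\ge n\ge1$, concavity gives $\psi(m+n)-\psi(m)\le\psi(2n)-\psi(n)$. By \eqref{tail},
\[
p_mp_n\le Ce^{-\chi(n)}\,p_{m+n}\,p_0.
\]
Let $E_i$ be the event that site $i$ is the unique maximum. Fix $i\ne j$ and $n>h$. On the configurations with $\eta_i=M_L$ and $\eta_j=n$, move all particles from $j$ to $i$. This map is injective, preserves $S_L$ and takes values in $E_i$. Hence
\[
\muLN[\eta_i=M_L,\ \eta_j=n]\le Ce^{-\chi(n)}\muLN[E_i].
\]
The $E_i$ are disjoint, so the sum over $i$, $j$ and $n$ is at most $CL\sum_{n>h}e^{-\chi(n)}$. This tends to $0$ by \eqref{small} and \eqref{chi}.
\end{proof}

\noindent
The cost of placing an excess $x$ on sites that are not large will be described by
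\[
J(x)=\max_{|s|\le1/h}\big\{sx-L\Lambda(s)\big\},\qquad x\in\R.
\]
We have $L\Lambda''(s)\simeq v$ uniformly for $|s|\le1/h$. So $L\Lambda'$ maps $[-1/h,1/h]$ increasingly onto an interval $B$ whose endpoints are $\simeq\pm v/h$. In particular, any $x=o(L/h)$ lies in the interior of $B$. The maximizing $s$ equals $J'(x)$. It solves $L\Lambda'(s)=x$ for $x\in B$, and equals $1/h$ to the right of $B$ and $-1/h$ to the left. Thus $J$ is convex and continuously differentiable, and
\begin{equation}\label{J}
J(0)=J'(0)=0,\qquad J''\simeq1/v\ \text{ uniformly inside }B,\qquad J''=0\ \text{ outside }B.
\end{equation}
If $\lambda>1/2$, then $J(x)=x^2/2v$ exactly on $B$.

\begin{lemma}[The bulk]\label{local}
Let $L'\in\{L-1,L\}$, and let $u=u_L\le h$ satisfy $L\,\P[\eta_1>u]\to\tau\in[0,\infty)$. Uniformly in $n\in\Z$, with $x=n-\rho_cL$,
\begin{equation}\label{llt}
\sqrt{2\pi v}\,e^{J(x)}\,\P[S_{L'}=n,\ M_{L'}\le u]\le e^{-\tau}+o(1),\qquad\text{with equality if }x\in B.
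\end{equation}
\end{lemma}

\begin{proof}
Put $\xi=\eta_1-\rho_c$ and $Z(z)=\E[e^{z\xi};\,\eta_1\le u]$. For complex $z$ with $|z|\le2/h$,
\[
\Big|e^{z\xi}\mathbf 1_{\{\eta_1\le h\}}-\sum_{j=0}^{d+1}\frac{(z\xi)^j}{j!}\Big|\le C|\xi/h|^q.
\]
For $\eta_1\le h$ this follows from Taylor's formula and $q<d+2$. For $\eta_1>h$ it follows from $|\xi|\ge h/2$ and $q>d+1$. By the definition of cumulants, the sum has expectation $e^{\Lambda(z)}+O(h^{-d-2})$. Hence $\E[e^{z\xi};\,\eta_1\le h]=e^{\Lambda(z)}+o(1/L)$. Moreover, by H\"older's inequality,
\[
\E\big[|e^{z\xi}-1|;\,u<\eta_1\le h\big]\le\frac Ch\,\E\big[|\xi|;\,\eta_1>u\big]\le\frac Ch\,L^{\frac1q-1}=o(1/L).
\]
Since $\Lambda(z)\to0$, we obtain, uniformly for $|z|\le2/h$,
\begin{equation}\label{Z}
Z(z)=e^{\Lambda(z)}-\frac{\tau+o(1)}L,\qquad\text{and so}\qquad Z(z)^{L'}=e^{L\Lambda(z)-\tau+o(1)}.
\end{equation}

Now take $s=J'(x)$ and $z=s+iy/\sqrt v$. By Fourier inversion, the left side of \eqref{llt} equals
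\begin{equation}\label{fourier}
\frac1{\sqrt{2\pi}}\int_{|y|\le\pi\sqrt v}Z(z)^{L'}\exp\Big\{-L\Lambda(s)-\frac{iyx}{\sqrt v}-z\rho_c(L-L')\Big\}\,dy.
\end{equation}
Put $r=(x-L\Lambda'(s))/\sqrt v$. For fixed $y$ we have $|z|\le2/h$ eventually. By \eqref{Z} and a second order expansion of $\Lambda$ at $s$, the integrand is then $e^{-\tau-iry-y^2/2}+o(1)$, uniformly in $n$. For $|\theta|\le\pi$, keeping only the term $(j,l)=(1,0)$ gives
\[
Z(s)^2-|Z(s+i\theta)|^2=\sum_{j,l\le u}p_jp_l\,e^{s(j+l-2\rho_c)}\big(1-\cos((j-l)\theta)\big)\ge c\theta^2.
\]
As $Z(s)\to1$, this yields $|Z(s+i\theta)|\le Z(s)e^{-c\theta^2}$. By \eqref{Z} at the point $s$, the integrand is therefore bounded by $Ce^{-cy^2}$. Dominated convergence shows that \eqref{fourier} equals $e^{-\tau-r^2/2}+o(1)$, uniformly in $n$. Finally, $r=0$ when $x\in B$.
\end{proof}

\noindent
For real $m>0$ define
\begin{equation}\label{W}
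F(m)=\psi(m)+J(k-m),\qquad W(m)=AL\,e^{J(k)-F(m)},\qquad\Omega=\sum_{m>h}W(m),
\end{equation}
where sums run over integers. Let $H_m$, $m>h$, be the event that there is exactly one large site and that it holds $m$ particles. Then
\[
\P[H_m,\ S_L=N]=L\,p_m\,\P[S_{L-1}=N-m,\ M_{L-1}\le h].
\]
With $K^{-1}=\sqrt{2\pi v}\,e^{J(k)}\,\P[S_L=N]$, Lemma \ref{local} therefore gives, uniformly in $m>h$,
\begin{align}
\muLN[M_L\le u]&\le K\big(e^{-\tau}+o(1)\big),&&\text{with equality if }k\in B,\label{fluid}\\
\muLN[H_m]&\le K\,W(m)\big(1+o(1)\big),&&\text{with equality if }k-m\in B.\label{cond}
\end{align}
So $\Omega$ will play the role of the odds in favour of a condensate. The definitions \eqref{W} make sense for every real $k$, and the next two lemmas do not require $\rho_cL+k$ to be an integer. By convexity, $J(k)-J(k-m)$ is nondecreasing in $k$. Hence
\begin{equation}\label{mono}
\text{for fixed $L$, the sum $\Omega$ is a nondecreasing function of $k$.}
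\end{equation}

\begin{lemma}[Doubling]\label{gap}
Let $m_0=\big(\lambda(1+\lambda)bv\big)^{\frac1{1+\lambda}}$. Uniformly in $k$,
\[
\sum_{h<m\le m_0}W(m)=o\big(\sqrt\Omega\,\big).
\]
\end{lemma}

\begin{proof}
By \eqref{J}, $J(k)-2J(k-m)+J(k-2m)\le(1+o(1))m^2/v$ for all $k$ and $m$. Hence
\[
\frac{W(m)^2}{W(2m)}\le AL\exp\Big\{(1+o(1))\frac{m^2}v-\chi(m)\Big\}.
\]
For $m\le m_0$ we have $m^2/v\le\lambda(1+\lambda)bm^{1-\lambda}$. This bound equals $2b$ if $\lambda=1$, and $(\lambda-\lambda^3)\psi(m)$ if $\lambda<1$. By \eqref{chi}, the exponent is at most $C-\psi(m)$ in the first case and $-\lambda^3\psi(m)/2$ in the second. The Cauchy--Schwarz inequality and \eqref{small} now give
\[
\Big(\sum_{h<m\le m_0}W(m)\Big)^2\le\sum_{h<m\le m_0}\frac{W(m)^2}{W(2m)}\ \sum_{m>h}W(2m)=o(\Omega).\qedhere
\]
\end{proof}

\noindent
Above $m_0$ we use Laplace's method, for which an approximate critical point of $F$ is enough. We say that a real sequence $m_L$ is a \emph{centre with curvature} $D$ if
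\begin{equation}\label{centre}
m_L\gg\sqrt L,\qquad\sqrt v\,F'(m_L)\to0,\qquad1+v\psi''(m_L)\to D>\tfrac12.
\end{equation}
We write $\Ncal_D(I)$ for the probability of a set $I$ under $\Ncal(0,1/D)$.

\begin{lemma}[The peak]\label{peak}
Assume \eqref{centre} and put $\Omega^*=\sqrt{2\pi v/D}\;W(m_L)$. Let $I$ be a bounded interval. For large $L$, every $m\in m_L+\sqrt v\,I$ satisfies $m>m_0$ and $k-m\in B$. Moreover,
\[
\sum_{m\in m_L+\sqrt vI}W(m)=\Omega^*\big(\Ncal_D(I)+o(1)\big)\qquad\text{and}\qquad1+\Omega\simeq1+\Omega^*.
\]
\end{lemma}

\begin{proof}
For $m\ge m_0$, the choice of $m_0$ and \eqref{h} give
\begin{equation}\label{above}
0<\psi'(m)\le\psi'(m_0)=o(1/h),\qquad-v\psi''(m)=\frac{(m_0/m)^{1+\lambda}}{1+\lambda}\le\frac1{1+\lambda}.
\end{equation}
The formula for $\psi''$ holds for all $m>0$. Since $1-D<\frac12\le\frac1{1+\lambda}$, it shows that $\liminf m_L/m_0>1$, so $m_L-m_0\gg\sqrt v$. Next, $J'(k-m_L)=\psi'(m_L)-F'(m_L)=o(1/h)$, so $k-m_L=o(L/h)$ by \eqref{J}. As $\sqrt v=o(L/h)$, the first assertion follows.

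Write $m=m_L+y\sqrt v$ and consider $G(y)=F(m)-F(m_L)$ on the half-line $m\ge m_0$, so that $W(m)=W(m_L)e^{-G(y)}$. By \eqref{J} and \eqref{centre}, $G'(0)\to0$ and $G''\to D$ locally uniformly. Hence $G'(y)\to Dy$ and $G(y)\to Dy^2/2$ locally uniformly. By \eqref{J} and \eqref{above}, $G$ is convex on the interval where $k-m\in B$, while $G'\simeq\sqrt v/h$ to the right of that interval and $G'\simeq-\sqrt v/h$ to the left. Since $G'(\pm1)\to\pm D$ and $\sqrt v/h\to\infty$, we get $G'\ge\frac12$ for $y\ge1$ and $G'\le-\frac12$ for $y\le-1$. Thus $e^{-G(y)}\le Ce^{-|y|/2}$.

The Riemann sums of $e^{-G}$ with mesh $1/\sqrt v$ therefore converge to the integrals of $e^{-Dy^2/2}$, both over $I$ and over the whole range. This gives the second assertion, and $\sum_{m>m_0}W(m)\simeq\Omega^*$. By Lemma \ref{gap}, the remaining terms of $\Omega$ add up to $o(1+\Omega)$.
\end{proof}

\begin{proposition}\label{phases}
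i) Suppose $k=O(\Delta_L)$ and $\Omega\to0$. If $L\,\P[\eta_1>u_L]\to\tau\in(0,\infty)$, then both $\muLN[M_L\le u_L]$ and $\P[M_L\le u_L]$ tend to $e^{-\tau}$.

\smallskip\noindent
ii) Let $m_L$ be a centre with curvature $D$, and suppose that $k=O(\Delta_L)$ or $\Omega\to\infty$. Then for every bounded interval $I$,
\[
\muLN[M_L\le h]=\frac1{1+\Omega}+o(1),\qquad
\muLN\Big[\frac{M_L-m_L}{\sqrt v}\in I\Big]=\frac{\Omega\,\Ncal_D(I)}{1+\Omega}+o(1).
\]
\end{proposition}

\begin{proof}
Recall that $k=O(\Delta_L)$ implies $k\in B$, and that \eqref{fluid} applies to $u=h$ with $\tau=0$. By Lemma \ref{merge},
\begin{equation}\label{total}
\muLN[M_L\le h]+\sum_{m>h}\muLN[H_m]\to1.
\end{equation}
i) By \eqref{fluid} and \eqref{cond}, the left side of \eqref{total} is $K(1+o(1))$, so $K\to1$. Since $\tau>0$, we have $u_L\le h$ eventually, and \eqref{fluid} gives the first limit. The second is $(1-\P[\eta_1>u_L])^L\to e^{-\tau}$.

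\smallskip\noindent
ii) By \eqref{cond} and Lemma \ref{peak},
\begin{equation}\label{part}
\sum_{m\in m_L+\sqrt vI}\muLN[H_m]=K\big(\Omega\,\Ncal_D(I)+o(1+\Omega)\big).
\end{equation}
The sum over all $m>h$ is at most $K\Omega(1+o(1))$. Since $I$ can be taken arbitrarily large, it equals $K(\Omega+o(1+\Omega))$. Under either hypothesis, \eqref{fluid} gives $\muLN[M_L\le h]=K(1+o(1+\Omega))$. So \eqref{total} forces $K\simeq1/(1+\Omega)$, which proves the first formula. The second follows from \eqref{part} and Lemma \ref{merge}.
\end{proof}

\subsection{The power law case}

\begin{proof}[Proof of Theorem \ref{thP}]
Whenever $k\gg\sqrt L$, the sequence $m_L=k$ is a centre with curvature $1$, because $F'(k)=b/k$ and $\psi''(k)=-b/k^2$. If $\gamma_L\to\gamma\in\R$, then \eqref{windowP} gives
\[
J(k)=\frac{k^2}{2v}=\frac{b-3}2\log L+\frac b2\log\log L+(b-3)\gamma+o(1),
\]
and therefore
\[
\Omega^*=\sqrt{2\pi v}\,AL\,k^{-b}e^{J(k)}\to1/\ell_\gamma.
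\]
By Lemma \ref{peak}, $\Omega\to1/\ell_\gamma$. Comparing with constant sequences $\gamma_L\equiv\gamma$ by means of \eqref{mono}, we deduce that $\Omega\to0$ if $\gamma_L\to-\infty$, and $\Omega\to\infty$ if $\gamma_L\to+\infty$.

Part a) is now Proposition \ref{phases}\,i) with $u_L=xL^{1/(b-1)}$ and $\tau=Ax^{1-b}/(b-1)$. Parts b) and c) follow from Proposition \ref{phases}\,ii), since $h$ and $\sqrt v$ are both $o(k)$.
\end{proof}

\subsection{The stretched exponential case}

\begin{proof}[Proof of Theorem \ref{thS}]
If $k=O(\Delta_L)$, then \eqref{J} gives, uniformly for $0<m\le k$,
\begin{equation}\label{gain}
J(k)-J(k-m)\simeq\frac{m(2k-m)}{2v}.
\end{equation}
Maximizing $m^\lambda(2k-m)$ over $m>0$ shows that
\begin{equation}\label{touch}
\frac{m(2k-m)}{2v}\le\Big(\frac k{\Delta_L}\Big)^{1+\lambda}\psi(m),\qquad\text{with equality at }m=\frac{2\lambda}{1+\lambda}\,k.
\end{equation}
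This inequality is the origin of the constant $c_\lambda$.

\medskip\noindent
{\em a) The case $\limsup t_L<c_\lambda$.} By \eqref{gain} and \eqref{touch}, there is $c\in(0,1)$ with $J(k)-J(k-m)\le(1-c)\psi(m)$ for $0\le m\le k$. The bound extends to $m>k$, because $J\ge0=J(0)$ and $\psi$ increases. Thus $W(m)\le ALe^{-c\psi(m)}$, and $\Omega\to0$ by \eqref{small}.

Summing \eqref{tail} gives $\P[\eta_1>u]\simeq(A/b)u^\lambda e^{-\psi(u)}$ as $u\to\infty$. Let $y_L$ be the largest $u$ at which the right side equals $1/L$. Then $\psi(y_L)\simeq\log L$, which is the stated asymptotics of $y_L$. As $b_L=1/\psi'(y_L)=o(y_L)$, we have $\psi(y_L+xb_L)-\psi(y_L)\to x$. Hence $L\,\P[\eta_1>y_L+xb_L]\to e^{-x}$, and Proposition \ref{phases}\,i) applies.

\medskip\noindent
{\em b) The case $t_L\to t>c_\lambda$.} If $t<\infty$, take $m=\lfloor2\lambda k/(1+\lambda)\rfloor$. By \eqref{gain} and \eqref{touch},
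\[
J(k)-J(k-m)\simeq(t/c_\lambda)^{1+\lambda}\psi(m),
\]
so $\Omega\ge W(m)\to\infty$. By \eqref{mono}, $\Omega\to\infty$ for $t=\infty$ as well. In view of Proposition \ref{phases}\,ii), it remains to show that $a_L\to a(t)$ and that $a_Lk$ is a centre with curvature $D$.

For bounded $\alpha k/L$, multiplying \eqref{aL} by $(1-\alpha)^\lambda v/k$ turns it into
\[
\alpha(1-\alpha)^\lambda\big(1+O(\alpha k/L)\big)=b\,t_L^{-1-\lambda}.
\]
If $t<\infty$, then $k/L\to0$, and the left side converges uniformly on $[0,1]$ to $\alpha(1-\alpha)^\lambda$. This function increases strictly on $[0,\frac1{1+\lambda}]$ and crosses the level $bt^{-1-\lambda}$ at the interior point $1-a(t)$. So $\alpha_L$ exists and tends to $1-a(t)$. If $t=\infty$, take $\alpha=2bt_L^{-1-\lambda}\to0$. Then $\alpha k/L=2b\sigma^2k^{-\lambda}\to0$ and the left side exceeds the right, so $\alpha_L$ exists and lies below this value.

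In both cases $a_L\to a(t)$, and $x_L:=\alpha_Lk/L=O(k^{-\lambda})=o(1/h)$. Thus $Lx_L\in B$, and \eqref{aL} gives
\[
F'(a_Lk)=T(x_L)-(\Lambda')^{-1}(x_L)=O\big(k^{-\lambda(d+1)}\big)=o(1/k)=o(1/\sqrt v).
\]
By \eqref{at},
\[
1+v\psi''(a_Lk)=1-\lambda b\,(a_Lt_L)^{-1-\lambda}\to1-\frac{\lambda(1-a(t))}{a(t)}=D\ge\frac{1+\lambda}2.
\]
This proves \eqref{centre}. If $k\gg L^{1/(2\lambda)}$, then $t=\infty$ and $\sqrt v\,F'(k)=b\sqrt v\,k^{-\lambda}\to0$, so $k$ is also a centre, with curvature $1$.

\medskip\noindent
{\em c) The critical window.} Here $J(x)=x^2/2v$ on $B$. Take $m_L=\frac{2\lambda}{1+\lambda}\Delta_L$, so that $m_L^{1+\lambda}=\frac{2\lambda}{1-\lambda}bv$ and \eqref{windowS} reads
\[
\frac{m_L(\Delta_L-k)}v=\tfrac32\log L+\gamma_L.
\]
By \eqref{touch} with $\Delta_L$ in place of $k$, the parabola $m(2\Delta_L-m)/2v$ is tangent to $\psi$ at $m_L$. That is,
\[
\psi(m_L)=\frac{m_L(2\Delta_L-m_L)}{2v},\qquad\psi'(m_L)=\frac{\Delta_L-m_L}v.
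\]
Hence $F'(m_L)=(\Delta_L-k)/v=O(m_L^{-1}\log L)=o(1/\sqrt v)$. Also $1+v\psi''(m_L)=(1+\lambda)/2$, so $m_L$ is a centre with that curvature. Finally,
\[
W(m_L)=AL\,e^{-m_L(\Delta_L-k)/v}=\frac{Ae^{-\gamma_L}}{\sqrt L},\qquad
\Omega^*=\sqrt{\frac{4\pi\sigma^2}{1+\lambda}}\;Ae^{-\gamma_L}\to1/\ell_\gamma.
\]
So $\Omega\to1/\ell_\gamma$ by Lemma \ref{peak}. Since $m_L/k\to2\lambda/(1+\lambda)$, while $h$ and $\sqrt v$ are $o(k)$, Proposition \ref{phases}\,ii) completes the proof.
\end{proof}

\end{document}
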